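\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Optimal rate in two dimensions]{The optimal homogenization rate for nonconvex Hamilton--Jacobi equations in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic homogenization of coercive Hamilton--Jacobi equations has rate $O(\ep)$ for convex Hamiltonians and $O(\ep^{1/3})$ in general. Whether the latter bound is attained in two dimensions was undecided. We prove that in two dimensions the error is always $o(\ep^{1/3})$, and that no better bound holds for all Hamiltonians. We also show that a lower bound valid for all small $\ep$ must lose a power of $|\log\ep|$, and we give examples with error at least $c\ep^{1/3}|\log\ep|^{-a}$ for any $a>1/3$. Our examples are quasiconvex.
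\end{abstract}

\maketitle

\section{Introduction}

For $\ep>0$, consider the viscosity solution $u^\ep$ of
\begin{equation}\label{C-ep}
u^\ep_t+H\left(\frac x\ep,Du^\ep\right)=0\ \text{ in }\R^n\times(0,\infty),\qquad u^\ep(\cdot,0)=g,
\end{equation}
where $g$ is bounded and Lipschitz. We assume that $H\in C(\R^n\times\R^n)$ satisfies the following.
\begin{itemize}
\item[(H1)] $H(y,p)$ is $\Z^n$-periodic in $y$.
\item[(H2)] $H(y,p)\to+\infty$ as $|p|\to\infty$, uniformly in $y$.
\item[(H3)] $H(y,p)$ is locally Lipschitz in $p$, uniformly in $y$.
\end{itemize}
Condition (H3) replaces the convexity assumed by Tran and Yu \cite{TY}, and is implied by it. For each $P\in\R^n$, there is exactly one number $\ol H(P)$ for which
\begin{equation}\label{cell}
H(y,P+Dv)=\ol H(P)\quad\text{in }\T^n
\end{equation}
has a solution, called a corrector. As $\ep\to0$, $u^\ep$ converges locally uniformly to the solution $u$ of
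\begin{equation}\label{C}
u_t+\ol H(Du)=0\ \text{ in }\R^n\times(0,\infty),\qquad u(\cdot,0)=g;
\end{equation}
see \cite{LPV,Ev,Tran}. Fix $K>0$ and set
\[
\cE(\ep)=\sup\left\{\|u^\ep-u\|_{L^\infty(\R^n\times[0,1])}:\ \|Dg\|_{L^\infty}\le K\right\}.
\]
By scaling, the corresponding error on $[0,T]$ is $T\cE(\ep/T)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n=2$ and assume {\rm(H1)--(H3)}. Then
\[
\cE(\ep)=o(\ep^{1/3})\qquad\text{as }\ep\to0.
\]
Moreover, there is $C=C(H,K)$ such that, for all $\lambda\in(0,1)$,
\begin{equation}\label{weak}
\int_{\{\ep\in(0,1]\,:\,\cE(\ep)>\lambda\ep^{1/3}\}}\frac{d\ep}{\ep}\le C\lambda^{-24}.
\end{equation}
\end{thm}

In particular, if $a<1/24$, no planar Hamiltonian satisfies $\cE(\ep)\ge c\ep^{1/3}|\log\ep|^{-a}$ for all small $\ep$. Theorem \ref{thm:main2} below shows that the bound $o(\ep^{1/3})$ is optimal.

\subsection{Brief history}
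\begin{enumerate}
\item Capuzzo-Dolcetta and Ishii \cite{CDI} proved the rate $O(\ep^{1/3})$ for Lipschitz coercive Hamiltonians in every dimension.
\item For convex $H$, after the results of Mitake, Tran and Yu \cite{MTY} and Cooperman \cite{Co1}, the optimal rate $O(\ep)$ was obtained in \cite{TY} by means of a lemma of Burago \cite{Bu}. The optimal rate without convexity is posed there as the main remaining problem.
\item Cooperman \cite{Co2} found nonconvex examples with rate $\ep^{1/2}$ for $n\ge2$.
\item The closest work is the preprint \cite{JSTY}, which we know through the account in \cite[Section 1]{LWZ}. It proves that $O(\ep^{1/2})$ is the optimal rate for $n=1$. It also gives examples with error at least $c\ep^{1/3}$ for $n\ge3$, and at least $c\ep^{1/3}|\log\ep|^{-4/3}$ for $n=2$.
\end{enumerate}
This leaves open whether the logarithm in dimension two can be removed. Theorem \ref{thm:main} shows that it cannot, and improves the upper bound of \cite{CDI} in the plane.

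\subsection{The role of planar topology}
The exponent $1/3$ reflects the possibility that correctors change by order one each time $P$ moves by a small amount $\delta$. We show that in the plane this cannot happen at many scales $\delta$.

The difference of two correctors is of one of two types. It may be almost constant outside a family of bounded \emph{wells}. Then a balayage operation removes the difference. Otherwise it is large on one closed curve and small on a parallel one, and we speak of \emph{lanes}. The two correctors can then be glued along the lanes, which makes the component of $P$ across the lanes irrelevant. What remains is a counting problem in one variable. As a result, a number of planes that is $o(1/\delta)$ cuts momentum space into cells, on each of which approximate correctors can be chosen almost independent of $P$. We then double variables as in \cite{CDI}, with a penalization adapted to these planes.

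Planar topology was used for convex $H$ in \cite{MTY}, through Aubry--Mather theory. Lanes, with a cost for switching between them, are the mechanism of the examples in \cite{Co2}.

\subsection{Quasiconvex examples}
We call $H$ quasiconvex if all sets $\{p:H(y,p)\le E\}$ are convex.

\begin{thm}\label{thm:main2}
If $n=2$, let $\lambda_j\ge0$ satisfy $\sum_{j\ge0}\lambda_j^3<\infty$. If $n\ge3$, let $\lambda_j\equiv1$. Then there are a Lipschitz, quasiconvex $H$ satisfying {\rm(H1)--(H3)}, a bounded Lipschitz $g$, and $c>0$ such that
\[
\|u^\ep-u\|_{L^\infty(\R^n\times[0,1])}\ge c\lambda_j\ep^{1/3}\qquad\text{for }2^{-j-1}<\ep\le2^{-j},\ j\ge0.
\]
\end{thm}

Let $n=2$, and let $\omega(\ep)>0$ tend to zero with $\ep$. Choose $j_1<j_2<\cdots$ with $\omega(2^{-j_i})\le4^{-i}$, and put $\lambda_{j_i}=2^{-i}$ and $\lambda_j=0$ otherwise. The resulting error is not $O(\omega(\ep)\ep^{1/3})$, so $o(\ep^{1/3})$ is the optimal general bound.

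The choice $\lambda_j=(j+1)^{-a}$ gives the lower bound $c\ep^{1/3}|\log\ep|^{-a}$ for any $a>1/3$, improving the exponent $4/3$ of \cite{JSTY}. For $n\ge3$ the rate is that of \cite{JSTY}, and our point is that it occurs for quasiconvex $H$. We do not determine the best exponent in \eqref{weak}; see Remark \ref{rem:open}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains some reductions and two elementary lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:main2} in Section \ref{sec:proof2}.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $n=2$, and $\|\cdot\|$ is the supremum norm. Constants $C$ depend only on $H$ and $K$, and never on the parameters $\delta,\eta,T$.

\subsection{Simplifications}
By \cite[Chapter 1]{Tran}, $\|Du^\ep\|+\|u^\ep_t\|\le C_0(H,K)$. Replace $H(y,p)$ by $H(y,\pi p)+|p-\pi p|$, where $\pi$ is the projection onto $\ol B_{C_0+1}$. This changes neither $u^\ep$ nor its limit $u$. We may thus assume
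\begin{equation}\label{lip}
|H(y,p)-H(y,p')|\le L|p-p'|\qquad\text{for some }L\ge1.
\end{equation}
For $|P|\le K$, fix a corrector $v_P$ with $v_P(0)=0$. These functions have a common Lipschitz constant $M_0\ge1$. Also $|Du|\le K$ and $|u_t|\le K':=\max_{|P|\le K}|\ol H(P)|$. By scaling,
\begin{equation}\label{scale}
\cE(\ep)=\ep\sup_g\|u^1-u\|_{L^\infty(\R^2\times[0,1/\ep])},
\end{equation}
where $u^1$ solves \eqref{C-ep} with $\ep=1$.

We will not use coercivity again, but only \eqref{lip}, the existence of Lipschitz correctors, and the above bounds. These are preserved when $u^1,u,H(y,p),\ol H(P),v_P$ are replaced by $-u^1,-u,-H(y,-p),-\ol H(-P),-v_{-P}$. It therefore suffices to estimate $u^1-u$ from above.

A \emph{$(P,E)$-supercorrector} is a periodic Lipschitz viscosity supersolution of $H(y,P+Dv)=E$. Subcorrectors are defined similarly. By \eqref{lip}, a $(P,E)$-supercorrector is also a $(P',E-L|P-P'|)$-supercorrector.

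We use the following standard fact. Let $f$ be a Lipschitz subsolution of $f_t+H(y,Df)=0$, let $v$ be a Lipschitz supersolution of $H(y,P+Dv)=E$, and let $\phi\in C^1$. At a local maximum point of $f-v-\phi$ with $t>0$, even one relative to $\{t\le T\}$,
\begin{equation}\label{touch}
\phi_t+E\le L|D\phi-P|.
\end{equation}
Indeed, doubling the space variable gives $\phi_t+H(y_k,D\phi+p_k)\le o(1)$ and $H(z_k,P+p_k)\ge E$, with $p_k$ bounded and $y_k-z_k\to0$. Subtraction gives \eqref{touch}.

In particular, let $v$ be a $(P,E)$-subcorrector and $v'$ a $(P',E')$-supercorrector. Taking $f=P\cdot y+v-Et$, we get
\begin{equation}\label{static}
v-v'+\xi\cdot y\text{ has a local maximum}\quad\Longrightarrow\quad E'\le E+L|P-\xi-P'|.
\end{equation}
With $\xi=0$ this gives $E'\le\ol H(P')$ and $\ol H(P)\le E$, and shows that $\ol H$ is $L$-Lipschitz.

\subsection{A topological lemma}

\begin{lem}\label{lem:top}
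For $\eta\in(0,1)$ there is $\rho\in[1,C/\eta]$ such that every periodic $2M_0$-Lipschitz function $w$ satisfies one of the following, for some $c\in\R$.
\begin{itemize}
\item[(W)] Every component of $\{y\in\R^2:|w(y)-c|>4\eta\}$ has diameter at most $\rho$.
\item[(L)] There are disjoint simple closed curves $\gamma_\pm\subset\T^2$, of length at most $\rho-1$ and in the same primitive class $e\in\Z^2\setminus\{0\}$, with $\pm(w-c)\ge\eta$ on $\gamma_\pm$.
\end{itemize}
\end{lem}

\begin{proof}
Let $m=\lceil4M_0/\eta\rceil$ and $\rho=m+4$. Consider the square grid of mesh $1/m$ on $\T^2$. With $\gamma$ ranging over its noncontractible simple cycles, set
\[
c_+=\max_\gamma\min_\gamma w,\qquad c_-=\min_\gamma\max_\gamma w.
\]
Each such cycle has length at most $m$. If $c_+\ge c_-+2\eta$, the two extremal cycles are disjoint. Disjoint noncontractible simple closed curves on $\T^2$ have the same primitive class up to orientation. So (L) holds with $c=(c_++c_-)/2$.

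Otherwise take $c=c_-$. Suppose that $\{w>c+4\eta\}$ contains a path of diameter greater than $\rho$. The boundaries of the grid squares met by this path form a connected graph of diameter greater than $m$, on which $w>c_+$. This graph has more than $m^2$ vertices, so two of them are congruent modulo $\Z^2$. Its projection to $\T^2$ thus contains a noncontractible closed walk, hence a noncontractible simple cycle. This contradicts the definition of $c_+$. The set $\{w<c-4\eta\}$ is treated in the same way using $c_-$, and (W) follows.
\end{proof}

\subsection{A counting lemma}
The logarithm in the next lemma is essential for \eqref{weak}. The idea of keeping one candidate for as long as it survives is familiar from prediction with switching costs \cite{GVW}. We write $I^\delta$ for the closed $\delta$-neighborhood of an interval $I$.

\begin{lem}\label{lem:count}
Let $d_1,\dots,d_J:\R\to[0,\infty)$ be $1$-Lipschitz, and let $d=\min_jd_j$. For each $\delta=2^{-k}$, $k\ge0$, an interval between $[-K,K]$ and $[-K-1,K+1]$ can be divided into $N_k$ intervals $I$, each satisfying one of
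\begin{itemize}
\item[(i)] there is $j$ with $d_j\le22\delta$ on $I^\delta$,
\item[(ii)] $d>2|I^\delta|$ on $I^\delta$,
\end{itemize}
in such a way that $\sum_k2^{-k}N_k\le C\log(1+J)$.
\end{lem}

\begin{proof}
Let $a_i=i\delta$, for those $i$ such that $[a_i,a_{i+1}]$ meets $[-K,K]$. Put $n(a,t)=1+\#\{j:d_j(a)\le t\}$ and
\[
m_i=\log\frac{n(a_i,21\delta)}{n(a_i,19\delta)}+\frac{\delta}{d(a_i)}\mathbf 1_{\{d(a_i)>10\delta\}}.
\]
Group consecutive indices greedily into blocks. Each block is a single index or has $\sum m_i\le1/100$, and any two consecutive blocks together have $\sum m_i>1/100$. Hence $N_k\le1+200\sum_im_i$. For a block, let $I$ be the union of its intervals $[a_i,a_{i+1}]$. Each point of $I^\delta$ lies within $2\delta$ of some $a_i$ of the block.

For a single index, (i) holds if $d(a_i)\le10\delta$, and (ii) holds otherwise. Now consider a block with $\sum m_i\le1/100$.

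Suppose that $d(a_i)>10\delta$ for one of its indices. Then $d(a_i)\ge100\delta$, and this propagates through the block. Therefore
\[
\frac{|I|}{\min_i d(a_i)+|I|}\le\sum_i\frac{\delta}{d(a_i)}\le\frac1{100}.
\]
So $d\ge97|I|$ on $I^\delta$, which gives (ii).

Otherwise the sets $S_i=\{j:d_j(a_i)\le20\delta\}$ are all nonempty, and
\[
|S_i\,\triangle\,S_{i+1}|\le n(a_i,21\delta)-n(a_i,19\delta)\le(e^{m_i}-1)(1+|S_i|)\le4m_i|S_i|.
\]
If $i_0$ is the first index of the block, it follows that $|S_i|\le2|S_{i_0}|$ throughout. At most $\frac8{100}|S_{i_0}|$ elements are therefore ever lost. So some $j$ belongs to every $S_i$, which gives (i).

Finally, for $a\in[a_i,a_{i+1}]$,
\[
m_i\le\log\frac{n(a,22\delta)}{n(a,18\delta)}+\frac{2\delta}{d(a)}\mathbf 1_{\{d(a)>9\delta\}}.
\]
The intervals $(18\delta,22\delta]$ are disjoint for different $k$. So the right side, summed over $k$, is at most $\log(1+J)+1$. Integration in $a$ completes the proof.
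\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{An estimate in terms of cuts}
Set
\[
\cQ=\{Q=(P,E)\in\R^3:\ |P|\le K,\ -K'\le E\le\ol H(P)\}.
\]
Consider $N\ge1$ planes $\{\ell_i\cdot Q=c_i\}$ with $|\ell_i|=1$. For $\delta>0$ and $\sigma\in\{\pm1\}^N$, define the \emph{cell}
\[
\cC_\sigma=\{Q\in\cQ:\ \sigma_i(\ell_i\cdot Q-c_i)>-\delta\text{ for all }i\}.
\]

\begin{prop}\label{prop:cuts}
Let $\delta,\eta\in(0,1)$, $C_1\ge1$, and $|c_i|\le C_1$. Suppose that for each $\sigma$ there is $V_\sigma\in C(\T^2)$, with $\|V_\sigma\|\le C_1$, such that every $(P,E)\in\cC_\sigma$ admits a $(P,E-C_1\delta)$-supercorrector $v$ with $\|v-V_\sigma\|\le C_1\eta$. Then, for $C=C(H,K,C_1)$ and all $T>0$,
\[
u^1-u\le C\left(\delta T+\frac\eta{\delta^2}+\frac N{\eta\delta}\right)\qquad\text{on }\R^2\times[0,T].
\]
\end{prop}

\begin{proof}
{\bf Step 1. The penalization.} Fix a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[\frac12,\infty)$. Put
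\[
\kappa_\sigma(Q)=\sum_i\theta\left(\frac{\sigma_i(c_i-\ell_i\cdot Q)}\delta\right)^2.
\]
For each $Q$ there is $\sigma$ with $\kappa_\sigma(Q)=0$. If $\kappa_\sigma(Q)<1$, every point of $\cQ$ within $\delta/2$ of $Q$ lies in $\cC_\sigma$. For a constant $\Lambda\ge1$ to be chosen, let
\[
\psi(Q)=\Lambda\left(\frac{\eta|Q|^2}{2\delta^2}+\frac1\eta\sum_i\sqrt{1+\delta^{-2}(\ell_i\cdot Q-c_i)^2}\right).
\]
Its Legendre transform $\varphi$ is smooth, with $0<D^2\varphi\le\delta^2/\eta$ and $\varphi(0)\le0$.

Let $Q=D\varphi(Z)$ and $\xi=D^2\varphi(Z)D\kappa_\sigma(Q)$, so that $D^2\psi(Q)\xi=D\kappa_\sigma(Q)$. Let $X=\sum(\ell_i\cdot\xi)^2$, summed over those $i$ with $|\ell_i\cdot Q-c_i|\le\delta$. By the Cauchy--Schwarz inequality,
\[
\frac{\Lambda\eta}{\delta^2}|\xi|^2+\frac{\Lambda X}{3\eta\delta^2}\le\xi\cdot D\kappa_\sigma(Q)\le\frac C\delta\sqrt{\kappa_\sigma(Q)X}\le\frac{\Lambda X}{3\eta\delta^2}+\frac{C\eta}\Lambda\kappa_\sigma(Q).
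\]
Thus $|\xi|\le C\Lambda^{-1}\delta\sqrt{\kappa_\sigma(Q)}$. Set $\varphi_\sigma=\varphi+(4C_1+1)\kappa_\sigma\circ D\varphi$. We can fix $\Lambda=\Lambda(C_1)$ so that
\begin{equation}\label{grad}
|D\varphi_\sigma(Z)-D\varphi(Z)|\le\delta/2\qquad\text{whenever }\kappa_\sigma(D\varphi(Z))<1.
\end{equation}
Let $R$ be a common Lipschitz constant of $u^1$ and $u$, and let $A=\max_{|Q|\le R+1}\psi$. Then
\[
\varphi(Z)\ge(R+1)|Z|-A,\qquad 1\le A\le C\left(\frac\eta{\delta^2}+\frac N{\eta\delta}\right).
\]

{\bf Step 2. Testing $u$.} Let $\mu>0$ and $0<\gamma\le\delta$. For $x,x'\in\R^2$, $t\in[0,T]$ and $t'\ge0$, write $Z=(x-x',t'-t)$ and
\[
\Phi(x,t,x',t',\sigma)=u^1(x,t)-u(x',t')-\varphi_\sigma(Z)-V_\sigma(x)-\mu t-\gamma\sqrt{1+|x|^2}.
\]
This function attains its maximum, and $\Phi\le A+C_1$ if $t=0$ or $t'=0$. Suppose that $\max\Phi>A+3C_1$. At any point where $\Phi\ge\max\Phi-2C_1\eta$, we then have
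\begin{equation}\label{near}
t>0,\qquad t'>0,\qquad\kappa_\sigma(D\varphi(Z))<1.
\end{equation}
The last inequality follows by comparing $\sigma$ with a sign vector for which the penalty vanishes.

Let $(x_0,t_0,x_0',t_0',\sigma)$ be a maximum point. Put $Q_0=D\varphi(Z_0)$ and $(P,E)=D\varphi_\sigma(Z_0)$. Then $(P,-E)$ is a subgradient of $u$ at $(x_0',t_0')$, so $(P,E)\in\cQ$. By \eqref{grad} and \eqref{near}, $(P,E)\in\cC_\sigma$. Let $v$ be the supercorrector provided by the hypothesis.

{\bf Step 3. Testing $u^1$.} Keeping $x_0',t_0',\sigma$ fixed, maximize
\[
(x,t)\mapsto\Phi+V_\sigma(x)-v(x)-\eta\delta^{-2}|D\varphi(Z)-Q_0|^2.
\]
At a maximum point, $\Phi-\eta\delta^{-2}|D\varphi(Z)-Q_0|^2\ge\max\Phi-2C_1\eta$. Hence \eqref{near} holds there, and $|D\varphi(Z)-Q_0|\le C\delta$. By \eqref{grad} and $D^2\varphi\le\delta^2/\eta$, the gradient $(P',E')$ of $\varphi_\sigma+\eta\delta^{-2}|D\varphi-Q_0|^2$ at this $Z$ is within $C\delta$ of $(P,E)$. Now \eqref{touch} gives
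\[
\mu-E'+E-C_1\delta\le L(|P'-P|+\gamma).
\]
So $\mu\le C_2\delta$, with $C_2$ independent of $\mu$.

For $\mu=(C_2+1)\delta$ we conclude that $\max\Phi\le A+3C_1$. Take $(x',t')=(x,t)$, choose $\sigma$ with $\kappa_\sigma(D\varphi(0))=0$, and let $\gamma\to0$. This gives $u^1-u\le\mu T+A+4C_1$.
\end{proof}

From now on fix $\eta\in(0,1)$, let $\rho$ be as in Lemma \ref{lem:top}, and set
\[
r=\frac\eta{16\rho},\qquad k_0=2\lceil\eta^{-3}\rceil,\qquad r_1=\frac r{k_0}.
\]
Let $\cN$ be a finite $\eta$-net, for $\|\cdot\|$, in the set of periodic $M_0$-Lipschitz functions vanishing at $0$. By the classical entropy bound \cite{KT}, we may take $\log|\cN|\le C\eta^{-2}$.

\subsection{Lanes}
For a primitive $e\in\Z^2$, put $\tau=e/|e|$ and $\nu=\tau^\perp$. Consider the pairs $\alpha=(e,s_0)$ with $|e|\le\rho$ and $s_0\in r\Z\cap[-K-1,K+1]$. There are at most $C\eta^{-4}$ of them. Let $I_\alpha=[s_0-2r,s_0+2r]$.

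For $V\in\cN$ and $a\in\R$, let $h_{\alpha,V}(a)$ be the supremum of all $E$ such that, for every $s\in I_\alpha$, there is an $(a\tau+s\nu,E)$-supercorrector within $2\eta$ of $V$. This function is finite and $L$-Lipschitz. Therefore
\[
d_{\alpha,V}(a)=\frac1{2L}\left(\max_{s\in I_\alpha}\ol H(a\tau+s\nu)-h_{\alpha,V}(a)\right)
\]
is $1$-Lipschitz. It is nonnegative by \eqref{static}.

\begin{lem}\label{lem:lanes}
Let $|P|,|P'|\le K$ and $|P-P'|\le r$. Suppose that $w=v_P-v_{P'}$ satisfies {\rm(L)} with class $e$. Write $P=a\tau+s\nu$ and $P'=a'\tau+s'\nu$, and let $\alpha=(e,s_0)$ with $|s-s_0|\le r$. Then
\[
\min_{V\in\cN}d_{\alpha,V}(a)\le2|a-a'|.
\]
\end{lem}

\begin{proof}
The open annulus $A_\pm=\T^2\setminus\gamma_\mp$ contains $\gamma_\pm$. It lifts to a strip between consecutive lifts of $\gamma_\mp$. On this strip $\nu\cdot y$ is $e$-periodic, with oscillation at most $\rho$. Hence there is a smooth function $\beta_\pm$ on $A_\pm$ with $D\beta_\pm=\nu$ and $|\beta_\pm|\le\rho$.

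Set $\Delta=L|a-a'|$. By (L) and $|s-s'|\rho\le\eta/16$, the function $w+(s-s')\beta_+$ attains its maximum in $A_+$. So \eqref{static}, with $\xi=(s-s')\nu$, gives $\ol H(P')\le\ol H(P)+\Delta$. Using $A_-$ and exchanging $P$ and $P'$, we obtain
\[
|\ol H(P)-\ol H(P')|\le\Delta.
\]

Let $s''\in I_\alpha$ and $P''=a\tau+s''\nu$. On $A_\pm$ define
\[
f_\pm=v_P+(s-s'')\beta_\pm,\qquad g_\pm=v_{P'}+c+(s'-s'')\beta_\pm.
\]
Each of these four functions $f$ satisfies, in the viscosity sense,
\[
\ol H(P)-2\Delta\le H(y,P''+Df)\le\ol H(P)+2\Delta.
\]
The terms containing $\beta_\pm$ are bounded by $4r\rho=\eta/4$. Thus $\min\{f_-,g_+\}$ equals $g_+$ near $\gamma_+$ and equals $f_-$ near $\gamma_-$. It therefore extends to a $(P'',\ol H(P)-2\Delta)$-supercorrector. This supercorrector is within $\eta/4$ of the $M_0$-Lipschitz function $\min\{v_P,v_{P'}+c\}$, which does not depend on $s''$. After subtracting a constant, we find $V\in\cN$ with $h_{\alpha,V}(a)\ge\ol H(P)-2\Delta$.

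Similarly, $\max\{f_+,g_-\}$ extends to a $(P'',\ol H(P)+2\Delta)$-subcorrector. So $\ol H(P'')\le\ol H(P)+2\Delta$ for all $s''\in I_\alpha$, and $d_{\alpha,V}(a)\le2\Delta/L$.
\end{proof}

\subsection{Wells}
Let $M=M_0+K$, and let $f$ be $M$-Lipschitz on $\R^2$. An \emph{$E$-lowering} of $f$ is an $M$-Lipschitz function $U\le f$ such that $\{U<f\}$ is empty or has diameter at most $\rho$, and $H(y,DU)\ge E$ in $\{U<f\}$ in the viscosity sense. Let $S_Ef$ be the infimum of all $E$-lowerings of $f$.

The function $S_Ef$ is $M$-Lipschitz and nondecreasing in $E$, and $f-2M\rho\le S_Ef\le f$. The operator $S_E$ commutes with integer translations and with the addition of constants. It has two further properties.

\smallskip
(a) \emph{If $f\le f'$ on $\ol B_\rho(y)$, then $S_Ef(y)\le S_Ef'(y)$.} Indeed, let $U$ be an $E$-lowering of $f'$ with $y\in D=\{U<f'\}$. Then $U=f'\ge f$ on $\partial D$. So the function equal to $\min\{U,f\}$ in $D$ and to $f$ elsewhere is an $E$-lowering of $f$.

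\smallskip
(b) \emph{The iterate $S_E^kf$ satisfies $H\ge E$ in $\{S_E^kf<f\}$. If $f$ satisfies $H\ge E'$ everywhere, then $S_E^kf$ satisfies $H\ge\min\{E,E'\}$ everywhere.} To see this, note that near a point where $S_Ef<f$, the function $S_Ef$ is an infimum of supersolutions, by the uniform Lipschitz bound. It is thus a supersolution there. In general, let $i\ge0$ be the least index with $S_E^if(y)=S_E^kf(y)$. A test function touching $S_E^kf$ from below at $y$ also touches $S_E^if$ from below. Either $i=0$, or $S_E^if(y)<S_E^{i-1}f(y)$, and both claims follow.

\smallskip
For periodic $v$ such that $P\cdot y+v$ is $M$-Lipschitz, define the periodic function
\[
T_{P,E}v=S_E(P\cdot y+v)-P\cdot y.
\]
Iterating (a) gives
\begin{equation}\label{nonexp}
\max\left(T_{P,E}^kv-T_{P',E}^kv'\right)\le\max(v-v')+k\rho|P-P'|.
\end{equation}

\begin{lem}\label{lem:levels}
There is a set $\Theta\subset\R$ with at most $\exp(C\eta^{-2})$ points such that
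\[
\|T_{P,E}v_P-T_{P,E'}v_P\|\le C\eta
\]
whenever $|P|\le K$ and $E,E'$ lie in the same component of $\R\setminus\Theta$.
\end{lem}

\begin{proof}
Choose at most $C\eta^{-4}|\cN|$ points $P_i\in\ol B_K$ so that each $P\in\ol B_K$ satisfies $\rho|P-P_i|+\|v_P-v_{P_i}\|\le3\eta$ for some $i$. Choose also an $\eta$-dense set of at most $C\eta^{-2}$ points $y_j\in\T^2$. Each function $E\mapsto\lfloor\eta^{-1}T_{P_i,E}v_{P_i}(y_j)\rfloor$ is monotone and takes at most $C\eta^{-2}$ values. Let $\Theta$ consist of the jump points of all these functions. The claim follows from \eqref{nonexp} and the Lipschitz bound in $y$.
\end{proof}

\begin{lem}\label{lem:wells}
Let $(b_1,b_2)\subset\R\setminus\Theta$ and $E^*\in(b_1,b_2)$. Let $\cP\subset\ol B_K$ have diameter at most $r_1$. Suppose that $\ol H>b_1$ on $\cP$, and that $v_P-v_{P'}$ satisfies {\rm(W)} for all $P,P'\in\cP$. Then there is $V\in C(\T^2)$, with $\|V\|\le C$, such that each $P\in\cP$ admits a $(P,\min\{\ol H(P),E^*\})$-supercorrector within $C\eta$ of $V$.
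\end{lem}

\begin{proof}
Write $T_P=T_{P,E^*}$ and fix $P'\in\cP$. For $P\in\cP$, let $c$ be given by (W) for $w=v_P-v_{P'}$. We claim that
\begin{equation}\label{swap}
T_Pv_P\le v_{P'}+c+C\eta,\qquad T_{P'}v_{P'}\le v_P-c+C\eta.
\end{equation}
By symmetry it is enough to prove the first inequality. It is clear at points where $w\le c+4\eta$. So let $y$ lie in a component $D$ of $\{w>c+4\eta\}$, and choose $E\in(b_1,b_2)$ with $E\le\ol H(P')$. Put
\[
f(z)=P\cdot z+v_P(z),\qquad U(z)=P'\cdot z+v_{P'}(z)+c+5\eta+(P-P')\cdot y.
\]
On $\partial D$ we have $U-f=\eta+(P'-P)\cdot(z-y)\ge0$. So $\min\{U,f\}$ in $D$, extended by $f$, is an $E$-lowering of $f$. Hence $T_{P,E}v_P(y)\le v_{P'}(y)+c+5\eta$, and Lemma \ref{lem:levels} gives \eqref{swap}.

The functions $V_k=T_{P'}^kv_{P'}$ decrease with $k$ and are uniformly Lipschitz. Recall that $k_0\rho r_1=\eta/16$. There are two cases.

Suppose first that $V_{k_0}\le V_0-1$ everywhere. For $P\in\cP$, \eqref{nonexp} shows that $T_P^{k_0}v_{P'}$ is within $\eta$ of $V_{k_0}$. It is thus strictly below $v_{P'}$ everywhere, and by (b) it is a $(P,E^*)$-supercorrector. Take $V=V_{k_0}$.

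Otherwise $0\le V_0-V_{k_0}\le C$ everywhere. Then $\int_{\T^2}(V_k-V_{k+2})\le C\eta^3$ for some even $k<k_0$. The integrand is nonnegative and Lipschitz, so $\|V_k-V_{k+2}\|\le C\eta$. By \eqref{swap} and \eqref{nonexp},
\[
V_{k+2}-C\eta\le T_P^{k+1}v_P-c\le V_k+C\eta.
\]
By (b), the middle function is a $(P,\min\{\ol H(P),E^*\})$-supercorrector. Take $V=V_k$.

In both cases, subtract the constant $V(0)$ from $V$ and from the supercorrectors to obtain $\|V\|\le C$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Add the points $\pm(K'+2)$ to $\Theta$ and discard the points outside $[-K'-2,K'+2]$. For $\delta=2^{-k}\le r_1/8$, consider the following planes.
\begin{enumerate}
\item For each $\alpha$, the planes $\{P\cdot\tau=a\}$, where $a$ is an endpoint of an interval given by Lemma \ref{lem:count} for the family $(d_{\alpha,V})_{V\in\cN}$.
\item The planes $\{P_1=a\}$ and $\{P_2=a\}$, for $a\in\frac{r_1}4\Z\cap[-K-1,K+1]$.
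\item The planes $\{E=b+\delta\}$, for $b\in\Theta$.
\end{enumerate}
Each of these parallel families confines a cell to the $\delta$-neighborhood of the slab between two consecutive planes.

Let $\cC_\sigma$ be a nonempty cell, and let $\cP$ be its projection to the $P$ variable. By (2), $\cP$ has diameter at most $r_1$. We verify the hypothesis of Proposition \ref{prop:cuts}, with $C_1$ depending only on $H$ and $K$. For empty cells we take $V_\sigma=0$.

Suppose that $v_P-v_{P'}$ satisfies (L) for some $P,P'\in\cP$. Take $\alpha$ as in Lemma \ref{lem:lanes}. Then $\nu\cdot\cP\subset I_\alpha$, and by (1), $\tau\cdot\cP\subset I^\delta$ for an interval $I$ of the partition associated with $\alpha$. Lemma \ref{lem:lanes} excludes alternative (ii) of Lemma \ref{lem:count} for $I$. So $d_{\alpha,V}\le22\delta$ on $I^\delta$ for some $V\in\cN$. Consequently each $(P'',E)\in\cC_\sigma$ admits a $(P'',E-45L\delta)$-supercorrector within $2\eta$ of $V$.

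Otherwise (W) holds for all pairs in $\cP$. By (3), there are consecutive points $b_1<b_2$ of $\Theta$ with $b_1<E<b_2+2\delta$ on $\cC_\sigma$. In particular $\ol H>b_1$ on $\cP$. Apply Lemma \ref{lem:wells} with $E^*\in(b_1,b_2)$ such that $E^*>b_2-\delta$. Since $\min\{\ol H(P),E^*\}\ge E-3\delta$ on $\cC_\sigma$, the hypothesis again holds.

Let $N(k)$ be the total number of planes. Families (2) and (3) contain at most $\exp(C\eta^{-2})$ planes. There are at most $C\eta^{-4}$ pairs $\alpha$, and $\log|\cN|\le C\eta^{-2}$. By Lemma \ref{lem:count}, there is thus $k_1\le C\eta^{-2}$ with $2^{-k_1}\le r_1/8$ and
\[
\sum_{k\ge k_1}2^{-k}N(k)\le C\eta^{-6}.
\]
Hence, for all but $C\eta^{-8}$ integers $k\ge0$, we have $k\ge k_1$ and $N(k)\le\eta^2/\delta$. For these $k$, Proposition \ref{prop:cuts} gives $u^1-u\le C(\delta T+\eta\delta^{-2})$ on $\R^2\times[0,T]$. By the symmetry in Section \ref{sec:prelim}, the same bound holds for $u-u^1$ after excluding at most $C\eta^{-8}$ further values of $k$.

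Given $\ep\in(0,1]$, choose $k$ with $2^{-k-1}<(\eta\ep)^{1/3}\le2^{-k}$. Unless $k$ is exceptional, \eqref{scale} yields
\[
\cE(\ep)\le C(\delta+\ep\eta\delta^{-2})\le C_3(\eta\ep)^{1/3},
\]
where $C_3=C_3(H,K)\ge1$. For each $\eta$ there are only finitely many exceptional $k$. Hence $\limsup_{\ep\to0}\ep^{-1/3}\cE(\ep)\le C_3\eta^{1/3}$, and letting $\eta\to0$ proves the first assertion. Each $k$ corresponds to a set of $\ep$ of measure at most $3\log2$ with respect to $d\ep/\ep$. Taking $\eta=(\lambda/C_3)^3$ proves \eqref{weak}.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}

As in \cite{Co2}, the Hamiltonian has lanes $\{y_2=\text{const}\}$. One component $p_m$ of the momentum selects a scale $\delta_j$, and the best lane varies with $p_1$ at that scale. In this section, $C$ denotes absolute constants.

\subsection{The Hamiltonian}
If $n=2$, we may assume $\lambda_0>0$, and we set
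\[
m=2,\qquad w_j=\omega_j=c_0\sum_{i\le j}2^{-(j-i)/4}\lambda_i^3.
\]
If $n\ge3$, set $m=3$, $w_j=c_02^{-j/4}$ and $\omega_j=1$. In both cases choose $c_0$ so that $\sum w_j=1/4$. Put
\[
\delta_j=(c_1\omega_j2^{-j})^{1/3},
\]
where $c_1>0$ is a small constant to be chosen. Since $w_{j+1}\ge2^{-1/4}w_j$, we have $\delta_{j+1}/w_{j+1}\le2^{-1/12}\delta_j/w_j$.

Let $s_j=2w_j+4\sum_{i>j}w_i$. The intervals $J_j=[s_j-2w_j,s_j+2w_j]$ tile $(0,1]$. Fix $\zeta\in C_c^\infty((-2,2);[0,1])$ with $\zeta=1$ on $[-1,1]$, and let $A=1+2\|\zeta''\|_{L^\infty}$. Let $b\in C^1(\R)$ be the convex function that vanishes on $(-\infty,0]$, is affine on $[1,\infty)$, and has $b''=A\delta_j/w_j^2$ in $J_j$. Then
\begin{equation}\label{b}
b'(s_j)\ge\delta_j/w_j,\qquad0\le b'\le C\delta_j/w_j\ \text{ on }J_j.
\end{equation}
Define
\[
F(y,p)=\Lambda p_1+b(p_m)+\sum_{j\ge0}\delta_j\,\zeta\left(\frac{p_m-s_j}{w_j}\right)\cos\left(\frac{p_1}{\delta_j}+2\pi y_2\right),
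\]
and
\[
H(y,p)=\max\{F(y,p),\,|p|-B\}.
\]
Here $\Lambda$ is large, and $B$ is then chosen so that $H=F$ for $|p|\le3$. The function $H$ is Lipschitz and satisfies (H1)--(H3).

We check that $F$, and hence $H$, is quasiconvex. Fix $y$ and write $(q,s)=(p_1,p_m)$. Since $|F_q-\Lambda|\le1$, a sublevel set of $F$ has the form $\{q\le\phi(s)\}$. The derivative $\phi'=-F_s/F_q$ is continuous, also at $s=0$ because $\delta_j/w_j\to0$. Outside $[0,1]$, $\phi$ is affine. For $s$ in the interior of $J_j$,
\[
F_{ss}\ge\frac{\delta_j}{w_j^2},\qquad|F_{qs}|\le\frac C{w_j},\qquad|F_{qq}|\le\frac1{\delta_j},\qquad|F_s|\le\frac{C\delta_j}{w_j}.
\]
Therefore, for $\Lambda$ large,
\[
-F_q^3\phi''=F_{ss}F_q^2-2F_{qs}F_qF_s+F_{qq}F_s^2\ge\frac{\delta_j}{w_j^2}\left((\Lambda-1)^2-C(\Lambda+1)-C\right)>0.
\]
So $\phi$ is concave, as required.

Fix $j$, write $\delta=\delta_j$ and $s=s_j$, and consider first the initial datum
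\[
g_j(x)=|x_1|+sx_m.
\]

\subsection{Upper bound}

\begin{lem}\label{lem:up}
For the datum $g_j$, we have $u(x,t)\le|x_1-\Lambda t|+sx_m-b(s)t$.
\end{lem}

\begin{proof}
The right side is a supersolution of \eqref{C} provided that
\begin{equation}\label{Hbar}
\ol H(qe_1+se_m)\ge\Lambda q+b(s)\qquad\text{for }|q|\le1.
\end{equation}

If $n=2$, let
\[
v(y)=-\frac{\delta}{2\pi b'(s)}\sin\left(\frac q\delta+2\pi y_2\right).
\]
By \eqref{b}, $|v_{y_2}|\le w_j$. The convexity of $b$ then gives
\[
H(y,(q,s)+Dv)\ge\Lambda q+b(s)+b'(s)v_{y_2}+\delta\cos(q/\delta+2\pi y_2)=\Lambda q+b(s),
\]
which implies \eqref{Hbar}.

If $n\ge3$, then $H$ depends on $y$ only through $y_2$, so there is a corrector depending only on $y_2$. Since $H\ge F$ and $F$ does not depend on $p_2$, we get $\ol H(P)\ge\max_yF(y,P)$. This again implies \eqref{Hbar}.
\end{proof}

\subsection{Lower bound}

\begin{lem}\label{lem:low}
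Let $c_1$ be a sufficiently small absolute constant. For the datum $g_j$,
\[
u^1(\Lambda te_1,t)\ge-b(s)t+\frac{\delta t}4\qquad\text{for }0\le t\le2^{j+1}.
\]
\end{lem}

\begin{proof}
We use a formula of Hopf type in which the admissible slopes depend on the lane. Let
\[
\Gamma(y_2)=\{-1,1\}\cup\{q\in(-1,1):\cos(q/\delta+2\pi y_2)=-1\}.
\]
Consecutive points of $\Gamma(y_2)$ are at most $2\pi\delta$ apart. Set
\[
W(y,t)=sy_m-b(s)t+\max_{q\in\Gamma(y_2)}f(q),\qquad f(q)=q(y_1-\Lambda t)+\delta t\left(\tfrac12-2q^2\right).
\]
The set $\Gamma(y_2)$ depends continuously on $y_2$, so $W$ is continuous. Also $W(\cdot,0)=g_j$. We show that $W$ is a subsolution for $0<t\le2^{j+1}$.

Let $\phi$ touch $W$ from above at $(y,t)$, and let $q$ be a maximizer there. As $y_2$ varies, continue $q$ inside $\Gamma(y_2)$, with derivative $-2\pi\delta$ if $|q|<1$ and as a constant if $|q|=1$. This gives a smooth function touching $W$ from below at $(y,t)$. Hence
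\[
\phi_t=-b(s)-\Lambda q+\delta\left(\tfrac12-2q^2\right),\qquad D\phi=qe_1+se_m+\xi e_2,
\]
where $\xi=-2\pi\delta f'(q)$ if $|q|<1$, and $\xi=0$ if $|q|=1$.

If $|q|=1$, then $\phi_t+H(y,D\phi)\le-\frac32\delta+\delta<0$.

If $|q|<1$, compare $q$ with its two neighbors in $\Gamma(y_2)$. Since $f''=-4\delta t$, we find $|f'(q)|\le4\pi\delta^2t$. Thus
\[
|\xi|\le8\pi^2\delta^3t\le16\pi^2c_1\omega_j.
\]
For small $c_1$ we have $|\xi|\le\omega_j$, so that $H(y,D\phi)=F(y,D\phi)$. When $n=2$, \eqref{b} also gives $|b(s+\xi)-b(s)|\le\delta/2$ for small $c_1$. When $n\ge3$, $F$ does not depend on $\xi$. In both cases the cutoff equals $1$ and the cosine equals $-1$. Therefore
\[
\phi_t+H(y,D\phi)\le\tfrac12\delta+\tfrac12\delta-\delta=0.
\]

The same formulas show that $W$ is Lipschitz for $t\le2^{j+1}$, so $u^1\ge W$ by comparison. At $y=\Lambda te_1$, choose $q\in\Gamma(0)$ with $|q|\le\pi\delta$. Then $f(q)\ge\delta t/4$ for small $c_1$.
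\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $2^{-j-1}<\ep\le2^{-j}$. Since $g_j$ is positively homogeneous, the solutions with this datum satisfy $u^\ep(x,t)=\ep u^1(x/\ep,t/\ep)$. Lemmas \ref{lem:up} and \ref{lem:low} give
\[
u^\ep(\Lambda e_1,1)-u(\Lambda e_1,1)\ge\delta_j/4\ge c\lambda_j\ep^{1/3}.
\]
By finite speed of propagation, both values depend only on the datum in a ball $B_R$, with $R$ independent of $j$ and $\ep$. Both equations are invariant under translations in the direction $e_1$. Choose $\chi\in C_c^\infty(B_{2R})$ with $\chi=1$ on $B_R$. Then
\[
g(x)=\sum_{j\ge0}(\chi g_j)(x-5jRe_1)
\]
is bounded and Lipschitz, and has the required property for all $j$.
\end{proof}

\begin{rem}\label{rem:open}
Theorems \ref{thm:main} and \ref{thm:main2} determine the best upper bound valid for all planar Hamiltonians. They do not determine exactly how many scales can come close to that bound. The infimum of the admissible exponents in \eqref{weak} lies between $3$ and $24$, the lower limit coming from $\lambda_j=(j+1)^{-a}$ with $a>1/3$. We expect that
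\[
\int_0^1\left(\ep^{-1/3}\cE(\ep)\right)^3\frac{d\ep}\ep<\infty
\]
always holds when $n=2$. This would match Theorem \ref{thm:main2}, but we have not proved it.
\end{rem}

\begin{thebibliography}{JSTY}

\bibitem[Bu]{Bu} D. Burago, \emph{Periodic metrics}, Adv. Soviet Math. 9 (1992), 205--210.

\bibitem[CDI]{CDI} I. Capuzzo-Dolcetta, H. Ishii, \emph{On the rate of convergence in homogenization of Hamilton--Jacobi equations}, Indiana Univ. Math. J. 50 (2001), 1113--1129.

\bibitem[Co1]{Co1} W. Cooperman, \emph{A near-optimal rate of periodic homogenization for convex Hamilton--Jacobi equations}, arXiv:2110.09430.

\bibitem[Co2]{Co2} W. Cooperman, \emph{Slow periodic homogenization for Hamilton--Jacobi equations}, arXiv:2302.01879.

\bibitem[Ev]{Ev} L. C. Evans, \emph{Periodic homogenisation of certain fully nonlinear partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 245--265.

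\bibitem[GVW]{GVW} S. Geulen, B. V\"ocking, M. Winkler, \emph{Regret minimization for online buffering problems using the weighted majority algorithm}, Proceedings of COLT, 2010.

\bibitem[JSTY]{JSTY} Preprint on optimal convergence rates for nonconvex Hamilton--Jacobi equations, cited as reference [21] in \cite{LWZ}.

\bibitem[KT]{KT} A. N. Kolmogorov, V. M. Tikhomirov, \emph{$\ep$-entropy and $\ep$-capacity of sets in function spaces}, Uspekhi Mat. Nauk 14 (1959), no. 2, 3--86.

\bibitem[LPV]{LPV} P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished, 1987.

\bibitem[LWZ]{LWZ} G. Liu, Z. Wang, J. Zhang, \emph{Convergence rate of periodic homogenization for Hamilton--Jacobi equations with supercritical viscosity}, arXiv:2611.20638.

\bibitem[MTY]{MTY} H. Mitake, H. V. Tran, Y. Yu, \emph{Rate of convergence in periodic homogenization of Hamilton--Jacobi equations: the convex setting}, Arch. Ration. Mech. Anal. 233 (2019), 901--934.

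\bibitem[Tr]{Tran} H. V. Tran, \emph{Hamilton--Jacobi Equations: Theory and Applications}, Graduate Studies in Mathematics 213, AMS, 2021.

\bibitem[TY]{TY} H. V. Tran, Y. Yu, \emph{Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations}, arXiv:2112.06896.

\end{thebibliography}

\end{document}
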